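\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\reals}{\mathbb R}
\DeclareMathOperator{\conv}{conv}

\title{A Short Proof of Rubin's Bound for Weak Epsilon-Nets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every finite planar point set has a weak $\eps$-net of size $O(\eps^{-3/2}\log^7(2/\eps))$ with respect to convex sets. This implies Rubin's bound $O(\eps^{-3/2-\gamma})$ for every $\gamma>0$, and replaces its factor $\eps^{-\gamma}$ by a polylogarithm. The proof has a single recursion and quotes two textbook results, the Epsilon-Net Theorem and the Partition Theorem. The simplification comes from enclosing the convex set in a wedge that has the same cross-section on one vertical line.
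\end{abstract}

\section{Introduction}

\paragraph{Weak $\eps$-nets for convex sets.}
Let $P\subset\reals^d$ be finite and nonempty. A set $K$ is \emph{$\eps$-heavy} if $|K\cap P|\ge\eps|P|$. A set $Q\subset\reals^d$ is a \emph{weak $\eps$-net} for $P$ if it meets, or \emph{pierces}, all $\eps$-heavy convex sets. We write $f_d(\eps)$ for the least size that suffices for every $P$. Note that $f_d(\eps)=0$ for $\eps>1$.

Heavy ranges of bounded complexity, such as triangles, can be pierced by a \emph{strong} net, one contained in $P$, of size almost linear in $1/\eps$ \cite{HW}. Points in convex position show that nothing of the kind holds for arbitrary convex sets. Weak nets are the substitute. They are a key ingredient of the $(p,q)$-theorem of Alon and Kleitman \cite{AK} and of its quantitative forms \cite{KST}.

\paragraph{Bounds on weak $\eps$-nets.}
The finiteness of $f_2(\eps)$ goes back to B\'ar\'any, F\"uredi and Lov\'asz \cite{BFL}. Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK} extended it to all dimensions and proved $f_2(\eps)=O(\eps^{-2})$. Chazelle et al.\ \cite{CEGGSW} bounded $f_d(\eps)$ by $\eps^{-d}$ times a polylogarithm, and Matou\v{s}ek and Wagner \cite{MW} reproved this with simplicial partitions. Rubin lowered the exponent, first to $3/2+\gamma$ in the plane \cite{Rubin} and then below $d$ for all $d\ge3$ \cite{RubinHigh}.

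In the other direction, $f_2(\eps)=\Omega(\eps^{-1}\log(1/\eps))$ by Bukh, Matou\v{s}ek and Nivasch \cite{BMN}. Recently Bhore, Browne and Zheng \cite{BBZ} showed that $f_3(\eps)=\Omega(\eps^{-3/2})$. They list Rubin's bound as the best available in the plane, and we know of no proof of it besides the original one.

\paragraph{Our result and organization.}
We prove Rubin's planar theorem in a slightly stronger form. Throughout, $\log$ has base $2$.

\begin{theorem}\label{thm:main}
For $0<\eps\le1$,
\[
f_2(\eps)=O\left(\frac{1}{\eps^{3/2}}\log^7\frac2\eps\right),
\]
with an absolute implied constant. In particular, $f_2(\eps)=O(\eps^{-3/2-\gamma})$ for every fixed $\gamma>0$.
\end{theorem}

Section~\ref{sec:prelim} explains the idea, identifies what is taken from earlier work, and states the tools. Section~\ref{sec:proof} contains the proof, which uses no result of \cite{Rubin}. Section~\ref{sec:remarks} compares the two arguments.

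\section{Preliminaries}\label{sec:prelim}

\subsection{Proof outline}

\paragraph{The quadratic construction.}
Suppose that a vertical line $L$ separates two sets $A$ and $B$ of $r^2k$ points each, and that a convex set $K$ contains $k$ points of each. Think of $r$ as $\eps^{-1/2}$. At least a $1/r^4$ fraction of the segments from $A$ to $B$ cross $L$ inside $K$. Hence $r^4$ quantiles of the crossing points pierce every such $K$ \cite{ABFK}. The aim is to replace $r^4$ by roughly $r^3$.

\paragraph{Short edges.}
We keep the following plan, which is Rubin's \cite{Rubin}. Divide $A$ into about $r^2$ classes of about $k$ points, and call a pair within one class a short edge. If $K$ meets only $O(r)$ classes, as a line would, then it contains an $\Omega(1/r^3)$ fraction of the short edges. If $K$ also avoids a suitable strong net, many of these edges are nearly tangent to $K$. Turning such an edge about an endpoint produces segments that cross $K\cap L$. There are two difficulties: to bound the number of classes that $K$ meets, and to decide how far to turn without knowing $K$.

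\paragraph{The enclosing wedge.}
The new step handles both difficulties with one object. After discarding half of its points, we enclose $K$ in an intersection $T$ of two halfplanes with $T\cap L=K\cap L$. Then \emph{every} segment from $A\cap T$ to $B\cap T$ crosses $L$ inside $K$, whether or not its endpoints lie in $K$.

If $A\cap T$ is large, the quadratic construction already succeeds with $r^3$ points. If it is small, then $T$ meets few classes, since it is bounded by two lines. This settles the first difficulty.

For the second, we note that $|B\cap T|$ can only decrease as $L$ moves towards $B$. So among logarithmically many positions of $L$ there are two consecutive ones at which the counts are within a factor of $2$. This count tells us how many points of $B$ an edge should sweep as it turns. Giving weight about $1/i$ to the $i$th swept point serves all values of the count at once.

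\subsection{The recursive framework}

Rotate the plane so that the points of $P$ have distinct $x$-coordinates. We will cut the plane into $s$ open \emph{slabs} by $s-1$ vertical lines, called \emph{walls}, that miss $P$.

\paragraph{Definition.}
Let $S\subseteq P$ have leftmost point $p$ and rightmost point $q\ne p$. We call $\conv S$ a \emph{cap} with \emph{base} $pq$ if $S$ lies in a closed halfplane bounded by the line $pq$. Given an integer $k\ge1$, a slab is \emph{full} for a cap $K$ if it contains at least $k$ points of $K\cap P$.

\medskip
A convex set with at least two points of $P$ contains a cap with at least half of them: join the leftmost of these points to the rightmost, and keep the more populous closed side. A heavy cap with few full slabs is concentrated in one slab and is pierced recursively, as in \cite{ABFK,CEGGSW,Rubin}. The other caps are pierced directly, by the following proposition.

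\begin{proposition}\label{prop:spread}
Let $r\ge2$, and suppose that each of the $s$ slabs contains at most $r^2k$ points of $P$. Then $O(s^2r^3\log r)$ points pierce all caps that have at least $2\log r+3$ full slabs.
\end{proposition}

\subsection{Geometric essentials: Strong nets and partitions}

Convex hulls of at most five points have bounded VC-dimension, so the Epsilon-Net Theorem applies to them.

\begin{theorem}[Haussler and Welzl \cite{HW}]\label{thm:strong}
For every finite nonempty $S\subset\reals^2$ and $0<\delta\le1/2$, there are $O(\delta^{-1}\log(1/\delta))$ points piercing every convex hull of at most five points that contains at least $\delta|S|$ points of $S$.
\end{theorem}

A halfplane \emph{splits} a set if it contains some, but not all, of its points.

\begin{theorem}[Partition Theorem, Matou\v{s}ek \cite{Mat}]\label{thm:partition}
There is a constant $c_0\ge1$ with the following property. For every finite $A\subset\reals^2$ and every integer $1\le k\le|A|$, the set $A$ has a partition into classes of at least $k$ and fewer than $2k$ points, such that every closed halfplane splits at most $c_0\sqrt{|A|/k}$ classes.
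\end{theorem}

The usual statement encloses each class in a simplex, possibly of lower dimension, and bounds the number of simplices that a line meets without containing them. The simplex of a split class is of this kind for the boundary line of the halfplane. The cases $k=1$ and $k=|A|$ are trivial. Neither theorem requires general position.

\begin{lemma}\label{lem:line}
Place finitely many positive weights, of total at most $M$, at points of a line. For every $\theta>0$, at most $M/\theta$ points pierce all intervals of weight at least $\theta$.
\end{lemma}

\begin{proof}
Sweep along the line, and select a point whenever the accumulated weight reaches or passes a new positive multiple of $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove Proposition~\ref{prop:spread}. Consider every pair of slabs $\alpha,\beta$, with $\alpha$ to the left of $\beta$, such that
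\[
A:=P\cap\alpha\qquad\text{and}\qquad B:=P\cap\beta
\]
have at least $k$ points each. Stages 1--3 define three nets $Q_1,Q_2,Q_3$ of size $O(r^3\log r)$, which depend on the pair but not on any cap. Their union over the fewer than $s^2$ pairs has the required size.

Suppose, for a contradiction, that a cap $K$ with at least $2\log r+3$ full slabs misses this union. The defining properties of the nets do not distinguish up from down, so we may assume that $K$ lies above the line through its base $pq$. The words ``above'' and ``below'' always allow equality, unless we say ``strictly''.

\subsection{Stage 0: Choosing the two slabs}

Set aside the leftmost and the rightmost full slab. The walls of the other full slabs lie strictly between $p$ and $q$. For such a wall $L$, let $a_L$ be the top point of $K\cap L$, and let $t_L$ be a non-vertical line through $a_L$ that has $K$ below it. Define
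\[
T_L:=\{z\in\reals^2 : z\text{ is above the line }pq\text{ and below }t_L\}.
\]
This is an intersection of two closed halfplanes, and
\begin{equation}\label{eq:wedge}
K\subseteq T_L,\qquad T_L\cap L=K\cap L.
\end{equation}
Let $\beta$ be the rightmost of the remaining full slabs, and let $B=P\cap\beta$.

\begin{lemma}\label{lem:doubling}
Some remaining full slab $\alpha\ne\beta$, with left wall $L$ and right wall $L'$, satisfies
\[
k\le|B\cap T_{L'}|\le|B\cap T_L|\le2|B\cap T_{L'}|.
\]
\end{lemma}

\begin{proof}
There are at least $2\log r$ candidates for $\alpha$. Let $L_1$ and $L_2$ be any two of their walls, with $L_1$ on the left. The line $t_{L_2}$ is above $t_{L_1}$ at $L_1$ and below it at $L_2$, so it stays below it throughout $\beta$. Thus $|B\cap T_L|$ does not increase as $L$ moves to the right through these walls. It is at most $r^2k$, and it is at least $k$ because $K\subseteq T_L$. Hence it cannot drop by a factor greater than $2$ across every candidate.
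\end{proof}

From now on we use the nets of this pair $\alpha,\beta$. We write $a,t,T$ for $a_L,t_L,T_L$, and $a',t',T'$ for $a_{L'},t_{L'},T_{L'}$; see Figure~\ref{fig}. Since $T'$ is convex, (\ref{eq:wedge}) shows that
\begin{equation}\label{eq:cross}
\text{every segment from $A\cap T'$ to $B\cap T'$ crosses $L'$ inside $K$.}
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[yscale=0.8,font=\small]
\fill[gray!15] plot[domain=0:12,samples=40] (\x,{0.07*\x*(12-\x)}) -- cycle;
\fill[gray!45] (8,2.173)--(10,2.227)--(10,4.126)--(8,3.496)--cycle;
\draw[thick] plot[domain=0:12,samples=40] (\x,{0.07*\x*(12-\x)}) -- cycle;
\foreach \x in {2,5.5,8,10} \draw[dotted] (\x,-0.5)--(\x,6);
\draw (0.5,0.56)--(10.4,6.104) node[right]{$t$};
\draw (1,2.1875)--(10.4,2.8455) node[right]{$t'$};
\draw[dashed] (1,1.291)--(10.4,4.252) node[right]{$\ell$};
\draw[dashed] (3.4,2.047)--(10.4,2.238);
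\draw[gray] (3.4,2.047)--(12,0);
\foreach \x/\y in {0/0,12/0,2/1.4,5.5/2.5025,3.4/2.047,4.1/2.267,9/2.2}
  \node[circle,fill,inner sep=1.2pt] at (\x,\y) {};
\node[left] at (0,0) {$p$}; \node[right] at (12,0) {$q$};
\node[below right] at (2,1.4) {$a$}; \node at (5.75,3.05) {$a'$};
\node[below] at (3.4,2.0) {$u$}; \node at (4.3,2.55) {$v$};
\node[above] at (9,2.2) {$w$}; \node at (5,0.7) {$K$};
\node[below] at (2,-0.5) {$L$}; \node[below] at (5.5,-0.5) {$L'$};
\node at (3.75,-0.4) {$\alpha$}; \node at (9,-0.4) {$\beta$};
\end{tikzpicture}
\caption{\small The wedge $T$ lies between $pq$ and $t$, and $T'$ lies between $pq$ and $t'$. In Stage 3, the segment $uw$ crosses $L'$ inside $K$, and the dark region is contained in $T$.}
\label{fig}
\end{figure}

\subsection{Stage 1: The cap meets few classes}

Partition $A$ by Theorem~\ref{thm:partition}, so that a closed halfplane splits at most $c_0r$ classes. Put $c:=2c_0+1$.

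\paragraph{The net $Q_1$.}
For each segment from $A$ to $B$, place weight $1$ at its crossing with $L'$, the right wall of $\alpha$. The total weight is at most $r^4k^2$. Lemma~\ref{lem:line} with $\theta=rk^2$ gives a net $Q_1$ of at most $r^3$ points.

\begin{lemma}\label{lem:classes}
The cap $K$ meets at most $cr$ classes.
\end{lemma}

\begin{proof}
Since $K$ misses $Q_1$, property (\ref{eq:cross}) gives $|A\cap T'|\cdot|B\cap T'|<rk^2$. Hence $|A\cap T'|<rk$, and fewer than $r$ classes are contained in $T'$. Every other class that meets $K\subseteq T'$ is split by one of the two halfplanes defining $T'$. There are at most $2c_0r$ such classes.
\end{proof}

\subsection{Stage 2: Many short edges are nearly tangent}

\paragraph{Definition.}
A \emph{short edge} is a pair $uv$ of distinct points in the same class, written with $u$ to the left of $v$. There are at most $k|A|\le r^2k^2$ short edges. A short edge $uv$ is \emph{good} if $u,v\in K$ and the line $uv$ passes above both $a$ and $a'$.

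\paragraph{The net $Q_2$.}
Apply Theorem~\ref{thm:strong} to $A\cup B$ with $\delta=1/(8cr^3)$. This gives a net $Q_2$ of size $O(r^3\log r)$.

\medskip
For $u\in A\cap K$, let $H(u):=\conv\{p,a,u,a',q\}$. This polygon lies in $K$, so it misses $Q_2$. As $|A\cup B|\le2r^2k$, we get
\begin{equation}\label{eq:light}
|H(u)\cap(A\cup B)|<\frac{k}{4cr}.
\end{equation}
By convexity, $H(u)$ contains every point that is above the base $pq$ and vertically below one of the segments $au$, $ua'$, $uq$.

\begin{lemma}\label{lem:good}
There are at least $k^2/(4cr)$ good edges.
\end{lemma}

\begin{proof}
Fix a set $X$ of $k$ points of $A\cap K$. By Lemma~\ref{lem:classes} and the Cauchy--Schwarz inequality, at least $k^2/(cr)$ ordered pairs $(u,v)\in X\times X$ have both entries in the same class. By (\ref{eq:light}), at most $k^2/(2cr)$ of these pairs satisfy $v\in H(u)$ or $u\in H(v)$, and this includes all pairs with $u=v$. The other pairs form at least $k^2/(4cr)$ short edges $uv$.

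Each of these edges is good. If the line $uv$ passed below $a$, then $u$ would be below the segment $av$, and so $u\in H(v)$. If it passed below $a'$, then $v$ would be below the segment $ua'$, and so $v\in H(u)$.
\end{proof}

\subsection{Stage 3: Turning the short edges}

\paragraph{The net $Q_3$.}
For a short edge $uv$ and a point $w\in B$, let $d(uv,w)$ be the number of points of $B$ in the closed convex angle between the rays from $u$ through $v$ and through $w$. For every such $uv$ and $w$, place the weight
\[
\frac{1}{\max\{k,\,d(uv,w)\}}
\]
at the point where the segment $uw$ crosses $L'$.

To bound the total weight, fix $uv$. On each closed side of the line $uv$, sort the points $w\in B$ by the angle $\angle vuw$, breaking ties arbitrarily. The $i$th point has $d(uv,w)\ge i$. So the edge $uv$ contributes at most
\[
2\sum_{i=1}^{|B|}\frac{1}{\max\{k,i\}}\le2\left(1+\ln\frac{|B|}{k}\right)=O(\log r),
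\]
and the total weight is $O(r^2k^2\log r)$. Lemma~\ref{lem:line} with $\theta=k^2/(16cr)$ gives a net $Q_3$ of size $O(r^3\log r)$.

\begin{lemma}\label{lem:quarter}
Every good edge contributes weight at least $1/4$ to the interval $K\cap L'$.
\end{lemma}

\begin{proof}
Let $\ell$ be the line through a good edge $uv$. It is above $t$ at $L$ and below $t$ at $u$. It is below $t'$ at $u$ and above $t'$ at $L'$. Therefore, throughout $\beta$, the line $\ell$ runs below $t$ and above $t'$.

Let $b:=|B\cap T'|\ge k$. By (\ref{eq:light}), at least $b/2$ points $w\in B\cap T'$ lie outside $H(u)$. Fix one of them. It is below $t'$, and hence below $\ell$. It is above the segment $uq$, because it is above $pq$ and outside $H(u)$. So the part of the angle $\angle vuw$ within $\beta$ lies below $\ell$ and above the segment $uq$. This part is then below $t$ and above $pq$, that is, contained in $T$. By Lemma~\ref{lem:doubling},
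\[
\max\{k,\,d(uv,w)\}\le|B\cap T|\le2b.
\]
By (\ref{eq:cross}), the segment $uw$ crosses $L'$ inside $K$. Thus each of at least $b/2$ points $w$ contributes at least $1/(2b)$ to $K\cap L'$.
\end{proof}

By Lemmas~\ref{lem:good} and~\ref{lem:quarter}, the interval $K\cap L'$ has weight at least $k^2/(16cr)$, so it contains a point of $Q_3$. This contradiction proves Proposition~\ref{prop:spread}. \qed

\subsection{The final recurrence}

Given $0<\eps\le1$, put
\[
r:=\sqrt{8/\eps},\qquad m:=\lceil2\log r+3\rceil,\qquad h:=16m,\qquad s:=h^3/2.
\]
Then $s=O(\log^3(2/\eps))$. We claim that, for an absolute constant $C$,
\begin{equation}\label{eq:rec}
f_2(\eps)\le\frac{h^3}{2}\,f_2(h^2\eps)+\frac{C}{\eps^{3/2}}\log^7\frac2\eps.
\end{equation}

Let $|P|=n$. If $n<s/\eps$, then $P$ itself is a small enough net. Otherwise, divide $P$ as evenly as possible among $s$ slabs, and set $k:=\lceil\eps n/(4s)\rceil$. Each slab has at most $2n/s\le r^2k$ points. Our net consists of a smallest weak $(h^2\eps)$-net for the points of each slab, together with the $O(s^2r^3\log r)$ points of Proposition~\ref{prop:spread}. Its size is at most the right side of (\ref{eq:rec}).

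Every $\eps$-heavy convex set contains a cap $K$ with at least $\eps n/2$ points of $P$. If $K$ has at least $m$ full slabs, then it is pierced by Proposition~\ref{prop:spread}. Suppose it has fewer. The slabs that are not full hold at most $s(k-1)<\eps n/4$ points of $K\cap P$. So some full slab $\tau$ holds at least
\[
\frac{\eps n}{4m}=h^2\eps\cdot\frac{2n}{s}\ge h^2\eps\,|P\cap\tau|
\]
of them, and the net of that slab pierces $K$. This proves (\ref{eq:rec}).

In terms of $g(\eps):=\eps^{3/2}f_2(\eps)$, the recurrence reads
\[
g(\eps)\le\tfrac12\,g(h^2\eps)+C\log^7(2/\eps).
\]
Iterate it, choosing $h$ afresh each time. The argument at least doubles at every step, so it eventually exceeds $1$, where $g$ vanishes. The logarithmic term only decreases along the way. Hence
\[
g(\eps)\le\left(1+\tfrac12+\tfrac14+\cdots\right)C\log^7(2/\eps)=2C\log^7(2/\eps),
\]
which is Theorem~\ref{thm:main}. \qed

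\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item In \cite{Rubin}, the number of cells met by $K$ is controlled through a random arrangement, a second recursion on the density of an auxiliary graph, and a case analysis that confines $K$ to the zone of one edge. Here Lemma~\ref{lem:classes} does this work. Simplicial partitions were used for weak nets before \cite{MW,RubinHigh}, but \cite{Rubin} sets them aside because the auxiliary net of \cite{MW} grows too fast with the number of classes. With the wedge $T'$, a net of $r^3$ points suffices for about $r^2$ classes.

\item The last stage of \cite{Rubin} uses a second family of slabs and bounds three kinds of bad edges, so as to put good edges from different cells in convex position. It then sorts points and convex sets into types, and builds a sparse graph of rich sectors for each type. Here an edge is compared only with the two points $a,a'$, never with another edge. Lemma~\ref{lem:doubling} and the weights of Stage 3 replace the types and the sectors.

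\item The Partition Theorem is a statement about lines, and for each cap we apply its crossing bound to just two of them, $pq$ and $t'$. Likewise, the Epsilon-Net Theorem is applied only to the polygons $H(u)$. Everything that concerns general convex sets is proved above.

\item We have not tried to minimize the power of the logarithm. Six of its seven factors come from trying all pairs of slabs. The exponent $3/2$ reflects a balance already present in \cite{Rubin}: a finer partition makes $Q_3$ smaller, but requires a larger strong net $Q_2$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABFK} N. Alon, I. B\'ar\'any, Z. F\"uredi and D. J. Kleitman, Point selections and weak $\eps$-nets for convex hulls, \emph{Combin. Probab. Comput.} 1 (1992), 189--200.

\bibitem{AK} N. Alon and D. J. Kleitman, Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem, \emph{Adv. Math.} 96 (1992), 103--112.

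\bibitem{BFL} I. B\'ar\'any, Z. F\"uredi and L. Lov\'asz, On the number of halving planes, \emph{Combinatorica} 10 (1990), 175--183.

\bibitem{BBZ} S. Bhore, R. Browne and D. W. Zheng, Strong lower bounds for weak epsilon-nets, arXiv:2610.40982 (2026).

\bibitem{BMN} B. Bukh, J. Matou\v{s}ek and G. Nivasch, Lower bounds for weak epsilon-nets and stair-convexity, \emph{Israel J. Math.} 182 (2011), 199--228.

\bibitem{CEGGSW} B. Chazelle, H. Edelsbrunner, M. Grigni, L. Guibas, M. Sharir and E. Welzl, Improved bounds on weak $\eps$-nets for convex sets, \emph{Discrete Comput. Geom.} 13 (1995), 1--15.

\bibitem{HW} D. Haussler and E. Welzl, $\eps$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{KST} C. Keller, S. Smorodinsky and G. Tardos, Improved bounds on the Hadwiger--Debrunner numbers, \emph{Israel J. Math.} 225 (2018), 925--945.

\bibitem{Mat} J. Matou\v{s}ek, Efficient partition trees, \emph{Discrete Comput. Geom.} 8 (1992), 315--334.

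\bibitem{MW} J. Matou\v{s}ek and U. Wagner, New constructions of weak $\eps$-nets, \emph{Discrete Comput. Geom.} 32 (2004), 195--206.

\bibitem{Rubin} N. Rubin, An improved bound for weak epsilon-nets in the plane, \emph{J. ACM} 69(5) (2022), Article 32; arXiv:1808.02686.

\bibitem{RubinHigh} N. Rubin, Stronger bounds for weak epsilon-nets in higher dimensions, arXiv:2104.12654; preliminary version in \emph{Proc. 53rd ACM Symposium on Theory of Computing}, 2021.

\end{thebibliography}

\end{document}
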